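\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\HT}{\tilde H}
\newcommand{\PD}{\mathcal D}
\newcommand{\Q}[2]{(#1.#2)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\title[The mirror map from a sphere and a torus]
{The mirror map for the quartic K3 from a sphere and a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hartmann's theorem that the quartic K3 surface and
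the Dwork family are mirror dual in the Hodge theoretic sense, with a Schwarz
triangle function as mirror map.
\\
- We integrate the holomorphic two-form over a torus and over a real sphere,
using the binomial series and Dirichlet's integral.
\\
- We read off the integral lattice and the period map from these two
integrals and the relation $\Q{\Omega}{\Omega}=0$.
\\
- We locate the triangle from the vanishing of the period of the sphere.
\\
The Picard lattice, the global monodromy and the Griffiths--Dwork reduction
are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The total cohomology of a K3 surface carries a Hodge structure $H_B$, given by
the complex structure, and a Hodge structure $H_A$, given by a complexified
K\"ahler class. In the formulation of mirror symmetry due to Aspinwall and
Morrison \cite{AM}, a surface $X$ is mirror to $Y$ when $H_B(X,\IZ)$ and
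$H_A(Y,\IZ)$ are Hodge isometric. To verify this in an example one has to know
the periods of $X$ over an integral basis of cycles, together with the
intersection numbers of these cycles.

Hartmann \cite{Ha} carried this out for the following pair.
\begin{itemize}
\item For $p$ in the upper half plane $\IH$, the symplectic surface $Y_p$ is a
  smooth quartic $Y\subset\IP^3$ with the complexified form
  $\omega_p=(p/i)\,\omega_{FS}$. Here the Fubini--Study form $\omega_{FS}$
  represents the hyperplane class.
\item For $t^4\neq1$, the complex surface $X_t$ is the minimal resolution of
  the quotient of
  \[ F_t=\{x_0^4+x_1^4+x_2^4+x_3^4=4t\,x_0x_1x_2x_3\}\subset\IP^3 \]
  by a diagonal group $G\cong(\IZ/4\IZ)^2$. These surfaces form the Dwork
  family.
\end{itemize}
Throughout we write $z=t^{-4}$ and $w=z/256=(4t)^{-4}$. For $|z|<1$ put
\begin{equation}\label{W12}
\begin{gathered}
  W_1=\sum_{n\geq0}\frac{(4n)!}{n!^4}\,w^n,\qquad
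  W_2=W_1\log w+4\sum_{n\geq1}\frac{(4n)!}{n!^4}
      \Big(\sum_{j=n+1}^{4n}\frac1j\Big)w^n,\\
  \psi=\frac1{2\pi i}\,\frac{W_2}{W_1}.
\end{gathered}
\end{equation}

\begin{thm}[Hartmann; Theorems \ref{PeriodMap}, \ref{Triangle} and
\ref{Mirror} below]\label{Main}
If $p$ is the value at $z=t^{-4}$ of any analytic continuation of $\psi$, then
$p\in\IH$ and there is a Hodge isometry $H_B(X_t,\IZ)\cong H_A(Y_p,\IZ)$. In
particular this holds when $|t|>1$ and
\begin{equation}\label{Series}
  e^{2\pi ip}=w+104\,w^2+15188\,w^3+2585184\,w^4+480222434\,w^5+\cdots,
\end{equation}
where the right hand side is the expansion of $\exp(W_2/W_1)$.

Moreover $\psi$ is a Schwarz triangle function of $z$. It maps $\IH$
conformally onto the hyperbolic triangle whose angles at the vertices
$\infty$, $\frac{i}{\sqrt2}$, $\frac{1+i}2$ are $0$, $\pi/2$, $\pi/4$.
\end{thm}

The proof in \cite{Ha} combines Dolgachev's determination of the Picard
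lattice \cite{Do}, the cycles and monodromy matrices of Narumiya and Shiga
\cite{NaSh}, a Gr\"obner basis computation of the Picard--Fuchs equation, and a
connection formula of Nagura and Sugiyama \cite{NaSu}. We use none of these.
Our starting point is that an open subset of $X_t$ has the equations
\[ y_0+y_1+y_2+y_3=1,\qquad y_0y_1y_2y_3=w. \]
The argument has three steps. First, for $0<z<1$ the positive real points of
this surface form a sphere, and these spheres sweep out a simplex. The Mellin
transform of their period is therefore Dirichlet's integral. Second, the
sphere, its transport around $w=0$ and an obvious torus have periods
proportional to $2\psi^2+1$, $2(\psi+1)^2+1$ and $1$. The relation
$\Q\Omega\Omega=0$ then determines their intersection matrix up to a factor,
and the factor is fixed because the sphere has self-intersection $-2$. Third,
the sphere shrinks to a point as $z\to1$. This gives $2\psi(1)^2+1=0$, which
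locates the triangle.

Besides basic facts on K3 surfaces and textbook analysis, we quote two general
results: the classification of indefinite even unimodular lattices and their
primitive vectors, and Schwarz's description of the conformal map onto a
circular triangle. They are stated as Theorems \ref{Lattice} and \ref{Schwarz}.

The two cycles and their periods are known. The torus and the vanishing sphere
go back to the work of Candelas, de la Ossa, Green and Parkes on the quintic
\cite{CdGP}. Hosono \cite{Ho} proposed an integral basis of hypergeometric
periods for K3 hypersurfaces, with the quadratic period relation as evidence.
The closest general result is that of Iritani \cite[Thm.~1.1]{Ir}, who computes
such periods for all Batyrev mirrors by a Laplace transform of oscillatory
integrals. Abouzaid, Ganatra, Iritani and Sheridan \cite{AGIS} find the
asymptotics for the positive real cycle and its transports by tropical methods.
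Mellin transforms of periods are studied by Tanab\'e \cite{Ta}, and for
vanishing cycles by Bloch and Vlasenko \cite{BV}. The use of Clausen's identity
is as in \cite{NaSu,Ha}, and the series \eqref{Series} is the inverse of one in
Lian and Yau \cite{LY}. Our contribution is the observation that two directly
computable integrals suffice for the whole of Theorem \ref{Main}, including the
integral lattice.

The same argument gives the full period vector, which is the second theorem of
\cite{Ha}.

\begin{thm}[Hartmann; Remark \ref{VectorProof} below]\label{Vector}
Near any $t_0$ with $t_0^4\neq1$ there are a flat basis
$\Gamma_1,\dots,\Gamma_{22}$ of $H_2(X_t,\IZ)$ and holomorphic two-forms
$\eta_t$ such that
\[ \Big(\int_{\Gamma_1}\eta_t,\dots,\int_{\Gamma_{22}}\eta_t\Big)
   =(4p,\,2p^2,\,-1,\,p,\,0,\dots,0), \]
where $p$ is a branch of $\psi(t^{-4})$.
\end{thm}

\section{Mirror symmetry for K3 surfaces}

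\subsection{The two Hodge structures}
For a K3 surface $X$ the lattice $H^2(X,\IZ)$ is even and unimodular of
signature $(3,19)$. We identify it with $H_2(X,\IZ)$. The Mukai lattice
$\HT(X,\IZ)$ is $H^0\oplus H^2\oplus H^4$ with the pairing
\[ \Q{(a_0,a_2,a_4)}{(b_0,b_2,b_4)}=\Q{a_2}{b_2}-a_0b_4-a_4b_0 . \]
A complex vector $\xi$ with $\Q\xi\xi=0$ and $\Q\xi{\bar\xi}>0$ defines a Hodge
structure with $H^{2,0}=\IC\xi$, $H^{0,2}=\IC\bar\xi$ and $H^{1,1}$ their
orthogonal complement. The class of a non-zero holomorphic two-form gives the
Hodge structure $H_B(X,\IZ)$ on the Mukai lattice. The class $\exp(i\omega)$ of
a complexified K\"ahler form $\omega$ gives $H_A(X,\IZ)$.

\begin{defn}
The surfaces $X$ and $(Y,\omega)$ are \emph{mirror dual} if
$H_B(X,\IZ)\cong H_A(Y,\IZ)$, that is, if some isometry
$\HT(X,\IZ)\to\HT(Y,\IZ)$ carries $H^{2,0}(X)$ to $\IC\exp(i\omega)$.
\end{defn}

\subsection{Unimodular lattices}
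\begin{thm}[{\cite[Ch.~V]{Se}, \cite{Wa}; see also \cite[Ch.~14]{Hu}}]
\label{Lattice}
An even unimodular lattice of signature $(a,b)$ with $a,b\geq2$ is determined
up to isometry by $(a,b)$. Its orthogonal group is transitive on the primitive
vectors of any given square.
\end{thm}

We apply this only to vectors of square $4$. In an even lattice these are
automatically primitive.

\section{Period map for the quartic}

Let $T_0$ be the lattice with basis $(e,h,f)$ and Gram matrix
\[ K_0=\begin{pmatrix}0&0&-1\\0&4&0\\-1&0&0\end{pmatrix}. \]
If $H$ is the hyperplane class of $Y$, then $(1,0,0)$, $(0,H,0)$ and $(0,0,1)$
span a copy of $T_0$ in $\HT(Y,\IZ)$. The Hodge structure $H_A(Y_p,\IZ)$ is
given by
\begin{equation}\label{APeriod}
  \exp(i\omega_p)=\exp(pH)=(1,pH,2p^2).
\end{equation}

\begin{prop}\label{Domain}
The map $p\mapsto[e+ph+2p^2f]$ is an isomorphism from $\IC\setminus\IR$ onto
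the period domain
\[ \PD(T_0)=\{[\xi]\in\IP(T_0\otimes\IC)\mid\Q\xi\xi=0,\ \Q\xi{\bar\xi}>0\}. \]
\end{prop}

\begin{proof}
The map parametrizes the conic $\Q\xi\xi=0$ with the real point $[f]$ removed.
For $\xi=e+ph+2p^2f$ we have $\Q\xi{\bar\xi}=8(\Im p)^2$.
\end{proof}

\section{Period map for the Dwork family}

\subsection{The family and its two-form}\label{Construction}
The group $G$ consists of the diagonal matrices of determinant one with entries
in $\mu_4$, modulo scalars. The invariants are generated by $y_j=x_j^4$ for
$0\leq j\leq3$ and $y_4=x_0x_1x_2x_3$, so that
\[ F_t/G=\{y_0+y_1+y_2+y_3=4ty_4,\ \ y_0y_1y_2y_3=y_4^4\}\subset\IP^4 . \]
Let $t\in B=\IC\setminus\mu_4$. By the Jacobian criterion, the singular points
of this quartic surface are the six points at which $y_4$ and two further
coordinates $y_j,y_k$ vanish. The local equation there is
$(\text{unit})\cdot y_jy_k=y_4^4$. These are $A_3$-singularities, locally
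trivial in $t$, so the minimal resolutions $X_t$ form a smooth family of K3
surfaces over $B$.

For $t\neq0$ we eliminate $y_4$ and obtain
\[ y_0y_1y_2y_3=w\,(y_0+y_1+y_2+y_3)^4 . \]
The minimal resolutions $Z_w$ of these quartics form a smooth family over
$\IC\setminus\{0,4^{-4}\}$, whose pull-back to $B\setminus\{0\}$ is the Dwork
family. The singular points lie on the plane $y_0+y_1+y_2+y_3=0$. Removing this
plane leaves the open subset
\[ Z_w^\circ=\{(y_1,y_2,y_3)\in\IC^3\mid P=w\}\subset Z_w, \]
where $P=y_0y_1y_2y_3$ and $y_0=1-y_1-y_2-y_3$. As the resolution is crepant,
the residue form
\begin{equation}\label{Form}
  \Omega=\frac{dy_1\wedge dy_2\wedge dy_3}{dP}
        =\frac{dy_1\wedge dy_2}{y_1y_2\,(y_0-y_3)}
\end{equation}
extends to a nowhere vanishing holomorphic two-form on $Z_w$.

Let $T_w\subset H^2(Z_w,\IZ)$ be the orthogonal complement of the hyperplane
class and the $18$ exceptional curves. These $19$ classes span the
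non-degenerate lattice $\langle4\rangle\oplus A_3(-1)^{6}$, which is preserved
by parallel transport. Hence the $T_w$ form a local system of non-degenerate
lattices of rank $3$. We have $\Omega\in T_w\otimes\IC$. Also, every compact
two-cycle in $Z_w^\circ$ has its class in $T_w$, since it is disjoint from the
removed plane and from the exceptional curves.

\subsection{Hypergeometric functions}
We recall the Frobenius method and Clausen's identity \cite[p.~86]{Ba} in the
form we need. Put $a_0(s)=1$ and
\[ a_n(s)=\frac{(4s+1)(4s+2)\cdots(4s+4n)}{\big((s+1)(s+2)\cdots(s+n)\big)^4}. \]
With $x=s+n$ we have
\begin{equation}\label{Recursion}
  x^3a_n(s)=256\,(x-\tfrac14)(x-\tfrac12)(x-\tfrac34)\,a_{n-1}(s).
\end{equation}
If $\Re x\geq\frac12$, each of the three factors in brackets has modulus at
most $|x|$. Therefore
\begin{equation}\label{Bound}
  |a_n(s)|\leq256^n\qquad\text{for }\Re s\geq-\tfrac12 .
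\end{equation}
For $0<|z|<1$ and $|s|<\frac12$ we may thus define
\[ \Phi(s)=\sum_{n\geq0}a_n(s)\,w^{n+s}=W_1+W_2\,s+W_3\,s^2+\cdots . \]
The first two coefficients are the functions \eqref{W12}. On the interval
$0<z<1$ we always use the real branch of $\log w$.

\begin{prop}\label{Clausen}
Let $\vartheta=z\partial_z$. The Gauss operator
$D_2=\vartheta^2-z(\vartheta+\frac18)(\vartheta+\frac38)$ has independent
solutions $u,v$ with
\[ W_1=u^2,\qquad W_2=uv,\qquad W_3=v^2/2 . \]
In particular $\psi=v/(2\pi i\,u)$ and $W_3=-2\pi^2\psi^2\,W_1$.
\end{prop}

\begin{proof}
Let $D_3=\vartheta^3-z(\vartheta+\frac14)(\vartheta+\frac12)(\vartheta+\frac34)$.
By \eqref{Recursion} we have $D_3\Phi=s^3w^s$, so $W_1,W_2,W_3$ are solutions of
$D_3$. Up to terms tending to zero with $w$ they equal $1$, $\log w$ and
$\frac12\log^2w$. Hence they form a basis, and a solution which tends to zero
as $w\to0^+$ vanishes identically.

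Differentiating three times shows that a product of two solutions of
$\vartheta^2+\alpha\vartheta+\beta$ is annihilated by
\[ \vartheta^3+3\alpha\,\vartheta^2
   +\big(2\alpha^2+\vartheta(\alpha)+4\beta\big)\vartheta
   +4\alpha\beta+2\vartheta(\beta). \]
For $D_2/(1-z)$ we have $\alpha=-r/2$ and $\beta=-3r/64$, where $r=z/(1-z)$.
Since $\vartheta(r)=r+r^2$, the displayed operator is
\[ \vartheta^3-r\big(\tfrac32\vartheta^2+\tfrac{11}{16}\vartheta+\tfrac3{32}\big)
   =\frac1{1-z}\,D_3 . \]
The exponents of $D_2$ at the origin are $0,0$, so it has solutions $u=1+O(w)$
and $v=u\log w+O(w)$. Then $u^2$, $uv$, $v^2/2$ solve $D_3$ and have the same
leading terms as $W_1$, $W_2$, $W_3$.
\end{proof}

\subsection{The torus}
Let $0<|z|<1$ and $|y_1|=|y_2|=\frac14$, and put $\ell=1-y_1-y_2$. Then
$|\ell|\geq\frac12$, so $|4w/(y_1y_2\ell^2)|\leq|z|<1$. Using the principal
square root, the formulas
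\[ y_0+y_3=\ell,\qquad y_0-y_3=\ell\,\sqrt{1-\frac{4w}{y_1y_2\ell^2}} \]
define a torus $\gamma\subset Z_w^\circ$, varying continuously with $w$. We
orient it by $(\arg y_1,\arg y_2)$.

\begin{prop}\label{Torus}
We have $\int_\gamma\Omega=-4\pi^2\,W_1$.
\end{prop}

\begin{proof}
By \eqref{Form} and the binomial series,
\[ \int_\gamma\Omega=\sum_{n\geq0}\binom{2n}{n}w^n
   \oint\!\!\oint\frac{1}{(y_1y_2)^n\,\ell^{2n+1}}\,
   \frac{dy_1}{y_1}\frac{dy_2}{y_2}. \]
The coefficient of $(y_1y_2)^n$ in $\ell^{-2n-1}$ is
$\binom{4n}{2n}\binom{2n}{n}$, and $\binom{4n}{2n}\binom{2n}{n}^2=(4n)!/n!^4$.
\end{proof}

\subsection{The sphere}
Let $\Sigma\subset\IR^3$ be the open simplex $y_0,y_1,y_2,y_3>0$. On $\Sigma$
the function $\log P$ is strictly concave and tends to $-\infty$ at the
boundary. Its only critical point is the barycentre, where $P=4^{-4}$. Hence
for $0<w<4^{-4}$ each ray from the barycentre meets
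\[ \delta=\Sigma\cap Z_w^\circ \]
exactly once, and transversally. Thus $\delta$ is a smooth sphere. The form
$\Omega$ is real and nowhere zero on $\delta$, and we orient $\delta$ so that
$\Omega$ is positive.

\begin{prop}\label{Sphere}
We have $\Q\delta\delta=-2$ and
\[ \int_\delta\Omega=-4\pi^2\,W_1\,(2\psi^2+1). \]
This period tends to $0$ as $z\to1^-$.
\end{prop}

\begin{proof}
The sphere is a component of the real locus of $Z_w^\circ$, so multiplication
by $i$ identifies its tangent bundle with its normal bundle. This reverses the
orientation, because a basis $(v_1,v_2,iv_1,iv_2)$ is negative for the complex
orientation. Hence $\Q\delta\delta=-\chi(S^2)=-2$.

Put $I(w)=\int_\delta\Omega$ for $0<w<4^{-4}$ and $I(w)=0$ for $w\geq4^{-4}$.
Since $dP\wedge\Omega$ is the Euclidean volume form, Fubini's theorem and
Dirichlet's integral give, for $\Re s<0$,
\[ \int_0^\infty I(w)\,w^{-s-1}\,dw
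   =\int_\Sigma(y_0y_1y_2y_3)^{-s-1}\,dy_1\,dy_2\,dy_3
   =\frac{\Gamma(-s)^4}{\Gamma(-4s)}=:M(s), \]
with absolute convergence. By Stirling's formula $M(s)=O(|\Im s|^{-3/2})$ as
$|\Im s|\to\infty$, uniformly in vertical strips. So Fourier inversion in the
variable $\log w$ applies. At every point where $I$ is continuous, in
particular for $w\neq4^{-4}$, it gives
\begin{equation}\label{Inversion}
  I(w)=\frac1{2\pi i}\int_{\Re s=-1/2}M(s)\,w^s\,ds .
\end{equation}
The right hand side is continuous for all $w>0$ and vanishes for $w>4^{-4}$.
This proves the last assertion.

Now let $0<z<1$. The poles of $M$ are $s=0,1,2,\dots$, and the functional
equation of $\Gamma$ gives $M(s+n)=a_n(s)M(s)$. Moving the line of integration
in \eqref{Inversion} by $N$ to the right, we get
\[ I(w)=-\sum_{n=0}^{N-1}\Res_{s=0}M(s)\,a_n(s)\,w^{n+s}
   +\frac1{2\pi i}\int_{\Re s=-1/2}M(s)\,a_N(s)\,w^{N+s}\,ds . \]
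By \eqref{Bound} the last term is $O(z^N)$. Letting $N\to\infty$ we obtain
$I(w)=-\Res_{s=0}M(s)\Phi(s)$. From
$\log\Gamma(1-s)=-\Gamma'(1)s+\frac{\pi^2}{12}s^2+O(s^3)$ we find
\[ M(s)=-\frac4{s^3}\,\frac{\Gamma(1-s)^4}{\Gamma(1-4s)}
       =-\frac4{s^3}\big(1-\pi^2s^2+O(s^3)\big). \]
Therefore $I=4W_3-4\pi^2W_1$, and Proposition \ref{Clausen} gives the stated
formula.
\end{proof}

\begin{cor}\label{Edge}
For $0<z<1$ the value $\psi(z)$ lies on the positive imaginary axis, and
$\psi(z)\to i/\sqrt2$ as $z\to1^-$.
\end{cor}

\begin{proof}
On this interval $W_1\geq1$ and $\int_\delta\Omega>0$. So $2\psi^2+1$ is
negative, and it tends to $0$ as $z\to1^-$. The sign of $\Im\psi$ is constant,
and it is positive for small $z$ by \eqref{W12}.
\end{proof}

\subsection{The period map}
Fix the base point $t_1=\sqrt2$, which corresponds to $z=\frac14$. Let
$\tilde B$ be the universal cover of $(B,t_1)$. Over $\tilde B$ we identify all
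the groups $H^2(X_t,\IZ)$ with $H^2(X_{t_1},\IZ)$ by parallel transport.

\begin{thm}\label{PeriodMap}
There are classes $e,h,f\in H^2(X_{t_1},\IZ)$ with Gram matrix $K_0$ and the
following property. The germ of $\psi(t^{-4})$ at $t_1$ extends to a
holomorphic function $\psi\colon\tilde B\to\IH$, and at every point of
$\tilde B$
\[ H^{2,0}(X_t)=\IC\,(e+\psi h+2\psi^2f). \]
\end{thm}

\begin{proof}
We first work near $z=\frac14$, where we regard $\gamma$ and $\delta$ as flat
sections of $T_w$. Their periods are holomorphic in $w$, so the formula of
Proposition \ref{Sphere} continues analytically off the real axis. Let
$\delta'$ be the section of $T_w$ obtained by transporting $\delta$ once
counterclockwise around the circle $|z|=\frac14$. Along this loop $W_1$ returns
to itself and $\psi$ becomes $\psi+1$. For $\eta=\Omega/(4\pi^2W_1)$,
Propositions \ref{Torus} and \ref{Sphere} therefore give
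\[ \Q\eta\gamma=-1,\qquad\Q\eta\delta=-2\psi^2-1,\qquad
   \Q\eta{\delta'}=-2(\psi+1)^2-1 . \]
Define integral classes in $T_w$ by
\[ e=\delta-\gamma,\qquad h=\delta-\delta'+2\gamma,\qquad f=\gamma . \]
Their periods form the row vector
\begin{equation}\label{Row}
  \pi_\eta=\big(\Q\eta e,\Q\eta h,\Q\eta f\big)=(-2\psi^2,\,4\psi,\,-1)
   =(1,\psi,2\psi^2)\,K_0 .
\end{equation}
Since $\psi$ is not constant, these three functions are linearly independent.
Hence $e,h,f$ are a basis of the three-dimensional space $T_w\otimes\IQ$, and
their Gram matrix $K$ is invertible. The coordinates of $\eta$ in this basis
are $\pi_\eta K^{-1}$. So the relation $\Q\eta\eta=0$ reads
\[ \pi_\eta\,K^{-1}\,\pi_\eta^{\,T}=0 . \]
By \eqref{Row} we also have $\pi_\eta K_0^{-1}\pi_\eta^{\,T}=0$. Thus the
quadratic form $K^{-1}$ vanishes at infinitely many points of the smooth conic
defined by $K_0^{-1}$. It follows that $K=cK_0$ for some constant $c$. But
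$\delta=e+f$, so $-2=\Q\delta\delta=-2c$. Hence $K=K_0$, and \eqref{Row} gives
$\eta=e+\psi h+2\psi^2f$.

We identify the span of $e,h,f$ with $T_0$. The period map
$t\mapsto H^{2,0}(X_t)$ is holomorphic on $\tilde B$. It takes values in
$\IP(T_0\otimes\IC)$ near the base point, hence everywhere. It therefore maps
$\tilde B$ to $\PD(T_0)$. By Proposition \ref{Domain} it is a holomorphic
function $\tilde B\to\IC\setminus\IR$, and this function continues $\psi$. As
$\tilde B$ is connected, its values lie in $\IH$ by Corollary \ref{Edge}.
\end{proof}

In particular $W_2/W_1-\log w$ has no pole in the disc $|z|<1$, so the Taylor
series of $e^{2\pi i\psi}=\exp(W_2/W_1)$ converges there. From \eqref{W12} we
get
\begin{align*}
  W_1&=1+24\,w+2520\,w^2+369600\,w^3+\cdots,\\
  W_2-W_1\log w&=104\,w+12276\,w^2+\tfrac{5632160}3\,w^3+327270650\,w^4+\cdots,\\
  2\pi i\psi-\log w&=104\,w+9780\,w^2+\tfrac{4141760}3\,w^3+231052570\,w^4+\cdots,
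\end{align*}
and exponentiating gives \eqref{Series}.

\subsection{The Schwarz triangle}
A \emph{Schwarz triangle function} is a quotient of two independent solutions
of a Gauss operator $\vartheta(\vartheta+c-1)-z(\vartheta+a)(\vartheta+b)$,
viewed as a function on $\IH$.

\begin{thm}[Schwarz; see {\cite[Ch.~V, \S7]{Ne}}]\label{Schwarz}
Let $\Delta$ be a triangle bounded by circular arcs, and let
$\varphi\colon\IH\to\Delta$ be a conformal map whose continuous extension sends
$0,1,\infty$ to the vertices. Suppose the angles at these vertices are
$\pi|1-c|$, $\pi|c-a-b|$, $\pi|a-b|$ with $a,b,c$ real. Then $\varphi$ is a
Schwarz triangle function for the parameters $a,b,c$.
\end{thm}

The hyperbolic triangle of Theorem \ref{Main} is
\[ \Delta=\{p\in\IH\mid 0<\Re p<\tfrac12,\ |p|^2>\tfrac12\}. \]
Its vertices in positive order are $\infty,\frac i{\sqrt2},\frac{1+i}2$, and
its angles are $0,\pi/2,\pi/4$.

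\begin{thm}\label{Triangle}
The branch of $\psi$ on $\IH$ with $0<\Im\log w<\pi$ is a Schwarz triangle
function. It maps $\IH$ conformally onto $\Delta$ and sends $0,1,\infty$ to
$\infty,\frac i{\sqrt2},\frac{1+i}2$.
\end{thm}

\begin{proof}
Let $\varphi\colon\IH\to\Delta$ be the conformal map with these three boundary
values. The angles of $\Delta$ correspond to $(a,b,c)=(\frac18,\frac38,1)$. By
Theorem \ref{Schwarz} and Proposition \ref{Clausen}, both $\varphi$ and $\psi$
are quotients of independent solutions of $D_2$. So $\varphi=L\circ\psi$ for a
M\"obius transformation $L$. Both functions tend to $\infty$ as $z\to0$, so
$L(p)=\lambda p+\mu$.

Both functions map $(0,1)$ into the line $\Re p=0$ and $(-1,0)$ into the line
$\Re p=\frac12$. For $\psi$ this holds because $2\pi i\psi-\log w$ has real
Taylor coefficients. Thus $L$ preserves each of the two lines, which forces
$\lambda=1$. Finally both functions tend to $i/\sqrt2$ as $z\to1^-$, by
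Corollary \ref{Edge}. Hence $\mu=0$.
\end{proof}

\section{Mirror symmetry and the mirror map}

We now compare the two period maps. A single isometry works for the whole
family.

\begin{thm}\label{Mirror}
There is an isometry $g\colon\HT(X_{t_1},\IZ)\to\HT(Y,\IZ)$ which, at every
point of $\tilde B$, is a Hodge isometry
\[ H_B(X_t,\IZ)\cong H_A(Y_{\psi(t)},\IZ). \]
It maps the hyperbolic plane $\IZ e\oplus\IZ f\subset H^2(X_{t_1},\IZ)$ onto
$(H^0\oplus H^4)(Y,\IZ)$, and it maps $(H^0\oplus H^4)(X_{t_1},\IZ)$ onto a
hyperbolic plane in $H^2(Y,\IZ)$.
\end{thm}

\begin{proof}
The lattice $\IZ e\oplus\IZ f$ is unimodular, so it splits off:
\[ \HT(X_{t_1},\IZ)=(\IZ e\oplus\IZ f)\oplus N . \]
Here $N$ is even and unimodular of signature $(3,19)$, and it contains $h$ and
$H^0\oplus H^4$. By Theorem \ref{Lattice} there is an isometry
$g\colon N\to H^2(Y,\IZ)$ with $g(h)=H$. Extend it by $g(e)=(1,0,0)$ and
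$g(f)=(0,0,1)$. Then
\[ g(e+\psi h+2\psi^2f)=(1,\psi H,2\psi^2), \]
and the claim follows from Theorem \ref{PeriodMap} and \eqref{APeriod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $p$ be the value at $t^{-4}$ of the continuation of $\psi$ along some path
in $\IC\setminus\{0,1\}$ starting at $z=\frac14$. This path lifts to a path in
$B\setminus\{0\}$ from $t_1$ to a point $t'$ with $t'^4=t^4$. Since
$X_{t'}\cong X_t$, Theorems \ref{PeriodMap} and \ref{Mirror} show that
$p\in\IH$ and that $X_t$ is mirror dual to $Y_p$. For $|t|>1$ every solution
$p$ of \eqref{Series} is such a value, because a loop around $z=0$ adds $1$ to
$\psi$. The fibre $t=0$, that is $z=\infty$, is covered directly by Theorem
\ref{Mirror}. The statement about the triangle is Theorem \ref{Triangle}.
\end{proof}

\begin{rem}\label{VectorProof}
Theorem \ref{Vector} follows in the same way. The orthogonal complement of
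$e,f$ in $H^2(X_{t_1},\IZ)$ is even and unimodular of signature $(2,18)$. By
Theorem \ref{Lattice} we can write it as $U\oplus N'$ with $h=e'+2f'$. Here $U$
is a hyperbolic plane with isotropic basis $e',f'$ and $\Q{e'}{f'}=1$. Then
$h,-e,f,f'$ together with a basis of $N'$ form a basis of $H^2(X_{t_1},\IZ)$.
Pairing it with $\eta_t=e+\psi h+2\psi^2f$ gives
$(4\psi,2\psi^2,-1,\psi,0,\dots,0)$ on all of $\tilde B$.
\end{rem}

\begin{rem}
The plane $\IZ e\oplus\IZ f$ splits off and $h$ is primitive, so $e,h,f$
generate $T_w$. We thus recover the isomorphism
$T_w\cong U\oplus\langle4\rangle$ of \cite[Thm.~8.2]{Do}.

Under $g$ the torus becomes the class of a point. The sphere, transported $k$
times around $w=0$, becomes $(1,-kH,2k^2+1)$, the Mukai vector of
$\mathcal O_Y(-k)$. This agrees with the dictionary of \cite{Ho,Ir,AGIS}. The
transported spheres alone span a sublattice of index $4$ in $T_w$, which is why
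the proof also uses the torus.
\end{rem}

\end{document}
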